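\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\Om}{\Omega}
\newcommand{\pl}{\partial}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}

\begin{document}

\title[Large solutions of the 2D Navier--Stokes--Poisson system]{Global Strong and Weak Solutions to the 2D Compressible Navier--Stokes--Poisson System in Bounded Domains: a Proof by Energy Estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Du and Zhao proved that the two-dimensional compressible Navier--Stokes--Poisson system with bulk viscosity $\rho^\beta$, $\beta>4/3$, has global strong and weak solutions for large data with vacuum, in a simply connected bounded $C^{2,1}$ domain with Navier-slip boundary conditions. We give a short proof, which covers every $\beta>1$.

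Their proof, and the recent ones for $\beta>1$, first bound moments of the density by means of a nonlocal transport equation. We show that this stage can be left out. We add a power of the maximal density to the energy of the effective viscous flux, and the resulting error is absorbed by the pressure along particle paths. The upper bound for the density then follows from three energy estimates and interpolation, with no Green function, commutator or auxiliary potential.
\end{abstract}

\maketitle

\section{Introduction}

A viscous gas of charged particles moving in its own electric field is described by the compressible Navier--Stokes--Poisson system
\begin{equation}\label{nsp}
\begin{cases}
\rho_t+\Div(\rho u)=0,\\
(\rho u)_t+\Div(\rho u\otimes u)+\nabla P=\mu\Delta u+\nabla\big((\mu+\lambda(\rho))\Div u\big)+\rho\nabla\Phi,\\
\Delta\Phi=\rho-b(x).
\end{cases}
\end{equation}
The unknowns are the density $\rho\ge0$, the velocity $u$ and the potential $\Phi$, which we normalize to have mean zero. The doping profile $b$ is given, $\mu>0$ is a constant, and
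\[
P=\rho^\gamma,\qquad \lambda(\rho)=\rho^\beta .
\]
We work in a simply connected bounded domain $\Om\subset\mathbb R^2$ of class $C^{2,1}$, with the initial data
\begin{equation}\label{ic}
\rho|_{t=0}=\rho_0,\qquad \rho u|_{t=0}=\rho_0u_0,\qquad \int_\Om\rho_0\,dx=\int_\Om b\,dx,
\end{equation}
and the boundary conditions
\begin{equation}\label{bc}
u\cdot n=0,\qquad \curl u=-Au\cdot n^\perp,\qquad \nabla\Phi\cdot n=0\qquad\text{on }\pl\Om .
\end{equation}
Here $n$ is the outer unit normal, $n^\perp=(n_2,-n_1)$, and $A\ge0$ is a smooth function on $\pl\Om$.

For the Navier--Stokes equations with these viscosities, the large-data theory starts with Vaigant and Kazhikhov \cite{VK}, who treated $\beta>3$ and positive density. Jiu, Wang and Xin \cite{JWX} admitted vacuum, and Huang and Li \cite{HL} reached $\beta>4/3$ on the torus. Fan, Li and Li \cite{FLL} obtained the same range in bounded domains, using a conformal map and a pulled-back Green function. Recently Fan, Jiang, Li and L\"u \cite{FJLL1,FJLL2} reached $\beta>1$, and more general viscosities, in smooth bounded domains, on the torus and in the plane. For $\beta=1$ without boundaries see \cite{FHL,LLY}.

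For the system \eqref{nsp}--\eqref{bc}, Du and Zhao \cite{DZ} proved the global existence of strong and weak solutions when $\beta>4/3$, by the method of \cite{FLL}. Wang and Zhang \cite{WZ} then adapted the method of \cite{FJLL1,FJLL2}. They obtained strong solutions for a class of viscosities that includes all $\beta>1$, in smooth domains and with $A\not\equiv0$, together with time-uniform bounds and decay. The papers \cite{FJLL1,WZ} are the closest to this one.

Our aim is a simpler proof of the full result of \cite{DZ}. We do not address time-uniform bounds or general viscosities. From \cite{FJLL1,FJLL2,WZ} we keep the following plan. Hoff's two energy estimates \cite{Hoff} are proved with explicit dependence on the maximal density $R$, the first in the logarithmic form of \cite{Des,HL}. They are then combined by a scale-invariant interpolation of the effective viscous flux, in which any fixed power of $R$ costs only a logarithm. The simplifications are as follows.

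First, no moment of the density is estimated. The proofs in \cite{FLL,DZ,FJLL1,WZ} control the pressure by a bound for $\rho$ in $L^\infty_tL^p_x$ with $p$ large. That bound requires a Neumann potential of $\rho u$, its transport equation, a duality or commutator estimate, and separate potentials for the boundary and electric terms. We use only the bound $\int P\,dx\le C$, and compensate by adding $R^{\gamma-1}$ to the flux energy. The price is an error smaller than $(R/2)^\gamma$ in the pointwise bound for the flux. The pressure cancels this error wherever $\rho\ge R/2$. Pressure damping along particle paths is a familiar tool for time-uniform bounds \cite{Zl,HL}. To our knowledge, its use as a replacement for the moment estimate is new.

Second, the boundary calculus is reduced to one identity. As in \cite{CL,FJLL1}, we test with a tangential correction of the acceleration. We bound $\|u\|_{L^\infty}$ beforehand, so the transport terms in the second energy estimate need no cancellation and are not integrated by parts.

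Third, we divide the second energy inequality by a power of the energy slightly larger than one, a device of Foias, Guillop\'e and Temam \cite{FGT}. This removes the initial acceleration, so the initial layer needs no separate argument. The density bound also uses elliptic estimates only at the exponents $2$ and $4$, whereas \cite{FJLL1,WZ} track their constants as the exponent tends to infinity.

We write $\|\cdot\|_p$ for the norm of $L^p=L^p(\Om)$ and $\int$ for $\int_\Om dx$, and we put
\[
\dot z=z_t+u\cdot\nabla z,\qquad \nabla^\perp=(\pl_2,-\pl_1),\qquad \curl v=\nabla^\perp\cdot v .
\]
We fix a $C^{1,1}$ extension of $n$ and a Lipschitz extension of $A$ to $\overline\Om$, and set $a=An^\perp$ and
\[
V=\{v\in H^1: v\cdot n=0\text{ on }\pl\Om\},\qquad
V_2=\{v\in V\cap H^2:\curl v+a\cdot v=0\text{ on }\pl\Om\}.
\]
The total viscosity, the vorticity and the effective viscous flux are
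\[
\nu=\nu(\rho)=2\mu+\rho^\beta,\qquad \omega=\curl u,\qquad F=\nu\Div u-P .
\]

\begin{defn}
A weak solution satisfies \eqref{nsp} in the sense of distributions, attains \eqref{ic} weakly, and satisfies \eqref{bc} in the sense of traces. It is strong if the derivatives in \eqref{nsp} are functions and the equations hold almost everywhere.
\end{defn}

\begin{thm}\label{thm1}
Let $\beta>1$, $\gamma>1$ and $2<q<\infty$. Suppose that $b\in W^{1,q}$, $0\le\rho_0\in W^{1,q}$, $u_0\in V$ and $\int\rho_0=\int b$. Then \eqref{nsp}--\eqref{bc} has exactly one global strong solution such that, for all $T<\infty$,
\begin{equation}\label{class1}
\begin{cases}
\rho\in C([0,T];W^{1,q}),\quad \rho_t\in L^\infty(0,T;L^2),\\
\nabla\Phi\in C([0,T];W^{2,q}),\quad \nabla\Phi_t\in L^\infty(0,T;H^1),\\
u\in L^\infty(0,T;H^1)\cap L^{1+1/q}(0,T;W^{2,q}),\\
\sqrt t\,u\in L^\infty(0,T;H^2)\cap L^2(0,T;W^{2,q}),\quad \sqrt t\,u_t\in L^2(0,T;H^1),\\
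\rho u\in C([0,T];L^2),\quad \sqrt\rho\,u_t\in L^2(\Om\times(0,T)).
\end{cases}
\end{equation}
\end{thm}

\begin{thm}\label{thm2}
If $\rho_0\in W^{1,q}$ is weakened to $\rho_0\in L^\infty$ in Theorem \ref{thm1}, there is a global weak solution such that, for all $0<\tau\le T<\infty$ and $1\le p<\infty$,
\begin{equation}\label{class2}
\begin{cases}
\rho\in L^\infty(0,T;L^\infty)\cap C([0,T];L^p),\quad
\nabla\Phi\in L^\infty(0,T;L^\infty)\cap C([0,T];W^{1,p}),\\
u\in L^\infty(0,T;H^1),\quad u_t\in L^2(\tau,T;L^2),\quad \nabla u\in L^\infty(\tau,T;L^p),\\
\omega,\,F\in L^2(0,T;H^1)\cap L^{3/2}(0,T;L^\infty).
\end{cases}
\end{equation}
It satisfies
\begin{equation}\label{lower}
\inf_{\Om\times(0,T)}\rho\ge C^{-1}\inf_\Om\rho_0,
\end{equation}
where $C$ depends only on $\Om,A,\mu,\beta,\gamma,T,\|b\|_\infty,\|\rho_0\|_\infty$ and $\|u_0\|_{H^1}$.
\end{thm}

These statements contain Theorems 1.2 and 1.3 of \cite{DZ}. The regularity of $\Phi_0$ assumed there follows from the Poisson equation.

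The density is bounded as follows. The function $\theta(\rho)=2\mu\log\rho+\rho^\beta/\beta$ satisfies
\begin{equation}\label{theta}
(\pl_t+u\cdot\nabla)\theta(\rho)=-F-P .
\end{equation}
We prove that, for some $s<\beta$,
\[
\int_0^T\big(\|F\|_\infty-(R/2)^\gamma\big)_+\,dt\le CR^s\log^2R .
\]
Along a particle path on which $\rho$ rises from $R/2$ to $R$, the function $\theta$ gains at least $cR^\beta$. Hence $R$ is bounded.

Section \ref{sec2} contains the standard tools and local existence. The density is bounded in Section \ref{sec3}, the remaining estimates are in Section \ref{sec4}, and the theorems are proved in Section \ref{sec5}.

\section{Preliminaries}\label{sec2}

We call a solution \emph{regular} on $[0,T]$ if $\min\rho>0$ and
\[
\rho\in C([0,T];W^{1,q}),\quad u\in L^\infty(0,T;V_2)\cap L^2(0,T;W^{2,q}),\quad u_t\in L^\infty(0,T;L^2)\cap L^2(0,T;V).
\]

\begin{lem}\label{local}
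Let $b,\rho_0\in W^{1,q}$, $\min\rho_0>0$, $\int\rho_0=\int b$ and $u_0\in V_2$. There is a regular solution on an interval $[0,T_0]$, where $T_0>0$ depends on the data only through an upper bound for $\|b\|_{W^{1,q}}+\|\rho_0\|_{W^{1,q}}+\|1/\rho_0\|_\infty+\|u_0\|_{H^2}$.
\end{lem}

The proof is the usual fixed-point argument (compare \cite{CCK}), and we give it at the end of the section. Set
\[
B(u,v)=\mu\int\curl u\,\curl v+\mu\int_{\pl\Om}Au\cdot v\,dS .
\]
For $u\in V_2$, $v\in V$ and $\phi\in H^1$, integration by parts gives
\begin{equation}\label{green}
-\int(\nabla\phi+\mu\nabla^\perp\curl u)\cdot v=\int\phi\Div v+B(u,v).
\end{equation}

\begin{lem}\label{elliptic}
Let $2\le p<\infty$, $j\in\{0,1\}$, $v\in V$, $u\in V_2$ and $\phi\in H^1$. Whenever the right sides are finite,
\begin{align}
\|v\|_{W^{j+1,p}}&\le C_p\big(\|\Div v\|_{W^{j,p}}+\|\curl v\|_{W^{j,p}}\big),\label{divcurl}\\
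\|\nabla\phi\|_p+\|\nabla\curl u\|_p&\le C_p\big(\|\nabla\phi+\mu\nabla^\perp\curl u\|_p+\|u\|_{W^{1,p}}\big).\label{split}
\end{align}
In particular, $\int\nu(\Div v)^2+B(v,v)\ge c\|v\|_{H^1}^2$.
\end{lem}

\begin{proof}
Since $\Om$ is simply connected, $v=\nabla\psi_1+\nabla^\perp\psi_2$, where $\Delta\psi_1=\Div v$ and $\Delta\psi_2=\curl v$ with zero Neumann and zero Dirichlet data, respectively. Thus \eqref{divcurl} is the $W^{j+2,p}$ estimate for these two problems \cite[Chapter 2]{Gr}.

Let $h=\nabla\phi+\mu\nabla^\perp\curl u$. The function $W=\curl u+a\cdot u\in H^1_0$ solves $\mu\Delta W=\curl(h+\mu\nabla^\perp(a\cdot u))$. The $W^{1,p}$ estimate for the Dirichlet problem \cite{Si} bounds $\nabla W$, hence $\nabla\curl u$, and hence $\nabla\phi$.
\end{proof}

The second inequality below is a form of the Brezis--Wainger inequality \cite{BW}.

\begin{lem}\label{interp}
There is $C=C(\Om)$ such that, for $2\le p<\infty$ and $K\ge2$,
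\begin{align}
\|z\|_p&\le C\sqrt p\,\|z\|_2^{2/p}\|z\|_{H^1}^{1-2/p},\label{GN}\\
\|z\|_\infty&\le C\log K\,\|z\|_{H^1}+CK^{-1}\|z\|_2^{1/3}\|z\|_{W^{1,4}}^{2/3}.\label{BW}
\end{align}
\end{lem}

\begin{proof}
Extend $z$ to $\mathbb R^2$ with comparable norms. For \eqref{GN} see \cite{Oz}. By Bernstein's inequalities, the Littlewood--Paley pieces of $z$ satisfy
\[
\|\Delta_jz\|_\infty\le C\min\big\{2^j\|z\|_2,\ \|z\|_{H^1},\ 2^{-j/2}\|z\|_{W^{1,4}}\big\},\qquad j\in\mathbb Z .
\]
Let $\ell=(\|z\|_{W^{1,4}}/\|z\|_2)^{2/3}$. Sum the first bound over $2^j<\ell/K$, the third over $2^j>\ell K^2$, and the second over the remaining $O(\log K)$ indices.
\end{proof}

The next inequality, of Beale--Kato--Majda type, is needed only after the density has been bounded.

\begin{lem}\label{BKM}
If $u\in V_2\cap W^{2,q}$, then
\[
\|\nabla u\|_\infty\le C_q\big(1+\|\Div u\|_\infty+\|\curl u\|_\infty\big)\log(e+\|u\|_{W^{2,q}}).
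\]
\end{lem}

\begin{proof}
For $A=0$ this is \cite[Lemma 2.4]{FLL}. In general, apply that case to $u+z$, where $z\in V$, $\Div z=0$ and $\curl z=a\cdot u$. By \eqref{divcurl}, $\|z\|_{W^{2,q}}\le C\|u\|_{W^{1,q}}\le C(\|\Div u\|_\infty+\|\curl u\|_\infty)$.
\end{proof}

We also recall two facts about the continuity equation.

\begin{lem}\label{transport}
{\rm(i)} If $u\in L^1(0,T;V\cap W^{2,q})$ and $\rho_0\in W^{1,q}$, the continuity equation has a unique solution. It equals $\rho_0\exp(-\int_0^t\Div u\,dt')$ along particle paths, belongs to $C([0,T];W^{1,q})$, and satisfies
\[
\frac d{dt}\|\nabla\rho\|_q\le C\|\nabla u\|_\infty\|\nabla\rho\|_q+\|\rho\|_\infty\|\nabla\Div u\|_q .
\]
{\rm(ii)} Let $u\in L^2(0,T;V)$, and let a bounded $\rho$ solve the continuity equation with datum $\rho_0$ against all test functions in $C_c^1(\overline\Om\times[0,T))$. Then $\rho\in C([0,T];L^p)$ for all $p<\infty$, and
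\begin{equation}\label{renorm}
\|\rho(t)\|_2^2=\|\rho_0\|_2^2-\int_0^t\!\!\int\rho^2\Div u\,dt'.
\end{equation}
\end{lem}

Part (i) is the method of characteristics. Part (ii) is the renormalization theorem of DiPerna and Lions \cite{DL}, applied after extending $\rho$ by zero and $u$ to $H^1(\mathbb R^2)$.

\begin{proof}[Proof of Lemma \ref{local}]
Here $C_0$ denotes constants that depend on the data only through the stated bound. Put $L_\rho u=-\nabla(\nu(\rho)\Div u)-\mu\nabla^\perp\curl u$.

The operator $L_0:V_2\to L^2$, obtained for $\rho=0$, is symmetric and positive by \eqref{green}. It is onto. For $A=0$ this follows from the Helmholtz decomposition and \eqref{divcurl}. In general it follows from the Fredholm alternative, because $a\cdot u$ is a compact perturbation of the boundary condition. So $L_0$ is self-adjoint with compact inverse, and $V_2$ is dense in $V$.

Let $\mathcal K$ be the set of maps $v:[0,T_0]\to V$ with $v(0)=u_0$ and
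\[
\|v\|_{L^\infty_tH^2}+\|v\|_{L^2_tW^{2,q}}+\|v_t\|_{L^\infty_tL^2}+\|v_t\|_{L^2_tH^1}\le K,
\]
where $K\ge1$. It is convex and compact in $C([0,T_0];H^1)$. For $v\in\mathcal K$ we have $\|v(t)-u_0\|_{H^1}\le K\sqrt{T_0}$. So, if $T_0$ is small in terms of $K$, interpolation gives $\sup_t\|v\|_{W^{1,q}}\le C_0$, and also $\int_0^{T_0}\|v\|_{W^{2,q}}dt\le1$.

Let $\rho$ solve the continuity equation with velocity $v$, let $\Phi$ be its potential, and put $h=\rho\nabla\Phi-\rho v\cdot\nabla v-\nabla P$. By Lemma \ref{transport}(i),
\[
\|\rho\|_{W^{1,q}}+\|1/\rho\|_\infty+\|\rho_t\|_q+\|h\|_q\le C_0,\qquad \|h_t\|_{V'}\le C_0K .
\]
For the last bound, integrate by parts in $\nabla P_t$ and in $\rho v\cdot\nabla v_t$.

We solve $\rho u_t+L_\rho u=h$, $u(0)=u_0$, by Galerkin's method in the eigenfunctions of $L_0$. For $u\in V_2$, the field $\nabla^\perp(\curl u+a\cdot u)$ is orthogonal to gradients, and $\|\nabla\nu\,\Div u\|_2\le C_0\|u\|_{H^1}^{1-2/q}\|u\|_{H^2}^{2/q}$. With \eqref{divcurl} and interpolation, this gives
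\[
\int L_\rho u\cdot L_0u\ge c\|u\|_{H^2}^2-C_0\|u\|_2^2 .
\]
Testing the equation with $L_0u$ therefore yields $\|u\|_{H^2}\le C_0(1+\|u_t\|_2+\|u\|_2)$. Testing its time derivative with $u_t$ then yields
\[
\frac d{dt}\int\rho|u_t|^2+c\|u_t\|_{H^1}^2\le C_0\big(K^2+\|u_t\|_2^2+\|u\|_2^2\big),\qquad \|u_t(0)\|_2\le C_0 .
\]
If $K^2T_0\le1$, Gronwall's inequality bounds $u$ in $L^\infty_tH^2$, and $u_t$ in $L^\infty_tL^2\cap L^2_tH^1$, by $C_0$. After the Galerkin limit, \eqref{split} with $\phi=\nu\Div u$ and \eqref{divcurl} give $\|u\|_{W^{2,q}}\le C_0(1+\|u_t\|_{H^1})$.

Hence $u\in\mathcal K$ if we choose first $K$ and then $T_0$. The same estimates with $\rho=\rho_0$ and $h=0$ show that $\mathcal K$ is not empty. The map $v\mapsto u$ is continuous, by compactness and by uniqueness for the two linear problems. Schauder's theorem gives a fixed point.
\end{proof}

\section{A Priori Estimates (I): Upper Bound for the Density}\label{sec3}

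Let $(\rho,u,\Phi)$ be a regular solution on $[0,T]$, and put
\[
R=\max\Big\{2+2\|\rho_0\|_\infty,\ \max_{\overline\Om\times[0,T]}\rho\Big\}.
\]
The constants $C$ and $c$ depend only on $\Om,A,\mu,\beta,\gamma$ and on upper bounds for $T$, $\|b\|_\infty$, $\|\rho_0\|_\infty$ and $\|u_0\|_{H^1}$. The letter $k$ denotes an exponent $\ge1$ that depends only on $\beta$ and $\gamma$. Like $C$, it may grow from line to line.

Define
\[
\Gamma=\big((u\cdot\nabla)n\cdot u\big)n,\qquad w=\dot u+\Gamma,\qquad f=\nabla\Phi+\Gamma .
\]
Differentiating $u\cdot n=0$ along the boundary shows that $w\cdot n=0$ there, so $w\in L^2(0,T;V)$. The momentum equation reads
\begin{equation}\label{mom}
\rho(w-f)=\nabla F+\mu\nabla^\perp\omega .
\end{equation}
By \eqref{green}, it has the weak form
\begin{equation}\label{weak}
\int\rho w\cdot v+\int F\Div v+B(u,v)=\int\rho f\cdot v\qquad(v\in V).
\end{equation}
We shall estimate
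\begin{gather*}
D=\int\nu(\Div u)^2+B(u,u),\qquad E=R^{\gamma-1}+\int\frac{F^2}\nu+B(u,u),\\
N=\|\sqrt\rho\,w\|_2,\qquad M=\|w\|_{H^1},\qquad Y=N^2+E^2 .
\end{gather*}
The constant $R^{\gamma-1}$ in $E$ takes the place of all higher integrability of the pressure. Note that $1\le E\le Y^{1/2}$.

\begin{lem}\label{energy}
We have
\begin{gather}
\sup_{0\le t\le T}\int\big(\rho|u|^2+P+|\nabla\Phi|^2\big)+\int_0^TD\,dt\le C,\qquad \|u\|_{H^1}^2\le CD,\label{basic}\\
\int\frac{P^2}\nu\le CR^{\gamma-1},\qquad c(R^{\gamma-1}+D)\le E\le C(R^{\gamma-1}+D),\label{ED}\\
\|\nabla\Phi\|_{H^1}+\|\nabla\Phi_t\|_2\le CR .\label{Phi}
\end{gather}
\end{lem}

\begin{proof}
Since $\Delta\Phi_t=-\Div(\rho u)$, we have $\int\nabla\Phi_t\cdot\nabla\psi=-\int\rho u\cdot\nabla\psi$ for $\psi\in H^1$. Test the momentum equation with $u$ and take $\psi=\Phi$. This gives
\[
\frac d{dt}\int\Big(\frac12\rho|u|^2+\frac P{\gamma-1}+\frac12|\nabla\Phi|^2\Big)+D=0,
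\]
and \eqref{basic} follows with Lemma \ref{elliptic}. Since $\nu\ge c\rho$, we have $P^2/\nu\le CR^{\gamma-1}P$. Together with $F=\nu\Div u-P$, this proves \eqref{ED}. Finally, \eqref{Phi} follows from \eqref{divcurl} and the choice $\psi=\Phi_t$.
\end{proof}

Fix $s$ with $\sigma:=\max\{1,\beta-1\}<s<\beta$, which is possible because $\beta>1$. Put
\[
g=R(1+D)+R^{\beta-1},\qquad X^2=R(N^2+gE).
\]
Lemma \ref{energy} gives
\begin{equation}\label{g}
\int_0^Tg\,dt\le CR^\sigma,\qquad g\le CR^kE,\qquad X\le CR^kY^{1/2},\qquad \int\rho|f|^2\le CR(1+D)^2\le CgE .
\end{equation}
To bound error terms we use the functions
\[
U=|u|+|\nabla u|,\qquad G=U+P/\nu,\qquad Z=|F|+|\omega|+|u| .
\]

\begin{lem}\label{static}
For $2\le p<\infty$ and almost every $t$,
\begin{gather}
\|\rho(w-f)\|_2+\|F\|_{H^1}+\|\omega\|_{H^1}\le CX,\qquad \|Z\|_p\le C_p(R^\beta E)^{1/p}X^{1-2/p},\label{s1}\\
\|G\|_2\le CE^{1/2},\qquad \|G\|_4\le CR^kE^{1/4}X^{1/2},\label{s2}\\
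\|u\|_{W^{1,p}}\le C_pR^kY^{1/2},\qquad \|F\|_{W^{1,p}}+\|\omega\|_{W^{1,p}}\le C_p\big(\|\rho w\|_p+R^kY^{1/2}\big).\label{s3}
\end{gather}
\end{lem}

\begin{proof}
We have $\|Z\|_2^2+\|u\|_{H^1}^2\le CR^\beta E\le CX^2$, and \eqref{g} gives $\|\rho(w-f)\|_2\le CX$. So \eqref{s1} follows from \eqref{mom}, \eqref{split} and \eqref{GN}. The bound for $\|G\|_2$ follows from \eqref{basic} and \eqref{ED}. Since $\Div u=(F+P)/\nu$, \eqref{divcurl} gives
\[
\|G\|_p\le C_p(\|Z\|_p+R^\gamma).
\]
With \eqref{s1} and \eqref{g}, this proves the bounds for $\|G\|_4$ and $\|u\|_{W^{1,p}}$. The last bound follows from \eqref{mom}, \eqref{split} and $\|\rho f\|_p\le C_pR(R+E)$.
\end{proof}

Both of the next two energy estimates rest on the following computation.

\begin{lem}\label{ident}
Almost everywhere, and for all $v\in V$,
\begin{gather}
|\dot F/\nu-\Div w|+|\dot\omega-\curl w|\le CGU,\label{i1}\\
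\Big|\int_{\pl\Om}A(w-u_t)\cdot v\,dS\Big|\le C\int U\big(U|v|+|u||\nabla v|\big).\label{i2}
\end{gather}
\end{lem}

\begin{proof}
We have $|\nabla\Gamma|\le CU^2$. The continuity equation and direct differentiation give
\[
\dot F=\nu\big(\Div\dot u-\pl_iu_j\pl_ju_i\big)-\beta\rho^\beta(\Div u)^2+\gamma P\Div u,\qquad
\dot\omega=\curl\dot u-\omega\Div u .
\]
This proves \eqref{i1}. On $\pl\Om$ we have $\Gamma\cdot v=0$ and $u=(u\cdot n^\perp)n^\perp$. So, as in \cite{CL}, the boundary integral in \eqref{i2} equals
\[
\int_{\pl\Om}(a\cdot u)v_i\,n^\perp\cdot\nabla u_i\,dS=\int\nabla^\perp\big((a\cdot u)v_i\big)\cdot\nabla u_i .\qedhere
\]
\end{proof}

\begin{lem}\label{first}
We have $E'+N^2\le CR^{s-\sigma}gE$. Consequently,
\begin{equation}\label{f1}
\sup_{0\le t\le T}\log E+\int_0^T\frac{N^2}E\,dt\le CR^s,\qquad
\int_0^TY^{1/2}dt\le CR^k,\qquad \int_0^TY\,dt\le e^{CR^\beta}.
\end{equation}
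\end{lem}

\begin{proof}
Since $u\cdot n=0$ on $\pl\Om$,
\[
E'=\int\Big(\frac{2F\dot F}\nu+\Big(1+\frac{\beta\rho^\beta}\nu\Big)\frac{F^2}\nu\Div u+2\mu\omega\dot\omega+\mu\omega^2\Div u\Big)+2\mu\int_{\pl\Om}Au\cdot u_t\,dS .
\]
Use Lemma \ref{ident} with $v=u$, and the bound $|F|/\nu+|\omega|\le CG$. They show that $\frac12E'$ differs from $\int F\Div w+B(u,w)$ by at most $C\int ZGU$. Thus \eqref{weak} with $v=w$ gives
\[
\tfrac12E'+N^2\le\int\rho f\cdot w+C\int ZGU .
\]
By \eqref{g}, the first term on the right is at most $\frac14N^2+CgE$. For $p>4$, H\"older's inequality, \eqref{s1}, \eqref{s2} and $RD\le g$ give
\begin{align*}
\int ZGU&\le\|Z\|_p\|G\|_2^{1-4/p}\|G\|_4^{4/p}\|U\|_2\\
&\le C_pR^{k/p}X(ED)^{1/2}\le C_pR^{k/p}(N^2+gE)^{1/2}(gE)^{1/2}.
\end{align*}
Here $k$ does not depend on $p$. Fix $p$ with $2k/p\le s-\sigma$. Young's inequality gives the differential inequality.

Divide it by $E$ and integrate, using \eqref{g} and $E(0)\le CR^{\gamma-1}$. This proves the first bound in \eqref{f1}. The other two follow from $\int_0^TE\,dt\le CR^{\gamma-1}$, $Y^{1/2}\le N^2/E+2E$ and $Y=E(N^2/E+E)$.
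\end{proof}

In the next two lemmas the size of $k$ is irrelevant, so crude bounds suffice.

\begin{lem}\label{second}
The function $Y$ is absolutely continuous, and
\begin{equation}\label{Yineq}
Y'+cM^2\le CR^kY^{3/2}.
\end{equation}
\end{lem}

\begin{proof}
Apply \eqref{BW} to $u$ with $K=2E$. By \eqref{f1}, $\log K\le CR^\beta$. With \eqref{s2} and \eqref{g} we obtain
\[
\|u\|_\infty\le CR^k(E^{1/2}+X^{1/2})\le CR^kY^{1/4},\qquad \|G\|_4^2\le CR^kY^{3/4}.
\]
Write $F_t=\dot F-u\cdot\nabla F$ and $\omega_t=\dot\omega-u\cdot\nabla\omega$. Lemma \ref{ident} and \eqref{s1} give
\begin{equation}\label{Ft}
\|F_t-\nu\Div w\|_2+\|\omega_t-\curl w\|_2\le CR^k\|G\|_4^2+C\|u\|_\infty X\le CR^kY^{3/4}.
\end{equation}
Together with \eqref{i2} for $v=w$ and Lemma \ref{elliptic}, this yields
\begin{equation}\label{coer}
\int F_t\Div w+B(u_t,w)\ge cM^2-CR^kY^{3/4}M .
\end{equation}

For a regular solution, $F$ and $\rho f$ lie in $H^1(0,T;L^2)$, and $u$ lies in $H^1(0,T;V)$. So \eqref{weak} can be differentiated in time for fixed $v$, and $(\rho w)_t\in L^2(0,T;V')$. Since $\rho$ is positive and belongs to $L^\infty_tW^{1,q}\cap W^{1,\infty}_tL^q$, also $(\sqrt\rho\,w)_t\in L^2(0,T;V')$. The Lions--Magenes lemma \cite[Chapter III, Lemma 1.2]{Te}, applied to $\sqrt\rho\,w$, shows that $N^2$ is absolutely continuous and
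\[
\tfrac12(N^2)'=\langle(\rho w)_t,w\rangle-\tfrac12\int\rho_t|w|^2 .
\]
Take $v=w$ in the differentiated form of \eqref{weak}, and use $\int\rho_t\psi=\int\rho u\cdot\nabla\psi$. We find
\begin{equation}\label{Nid}
\tfrac12(N^2)'+\int F_t\Div w+B(u_t,w)=\int\rho\dot f\cdot w-\int\rho(w-f)\cdot(u\cdot\nabla)w .
\end{equation}
By \eqref{s1}, the last term is at most $C\|u\|_\infty XM$. Moreover,
\[
|\dot f|\le|\nabla\Phi_t|+|u||\nabla^2\Phi|+C|u|(|w|+|u|^2),
\]
so \eqref{Phi} gives $\|\rho\dot f\|_2\le CR^k(1+\|u\|_\infty)Y^{1/2}$. The right side of \eqref{Nid} is therefore at most $CR^kY^{3/4}M$. By \eqref{coer} and Young's inequality, $(N^2)'+cM^2\le CR^kY^{3/2}$. Finally, Lemma \ref{first} and \eqref{g} give $(E^2)'\le CR^kE^3\le CR^kY^{3/2}$.
\end{proof}

\begin{lem}\label{crude}
We have
\[
\int_0^T\|F\|_2^{1/3}\|F\|_{W^{1,4}}^{2/3}\,dt\le CR^k .
\]
\end{lem}

\begin{proof}
By Young's inequality and \eqref{s3}, the integrand is at most
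\[
\|F\|_2^2+\|F\|_{W^{1,4}}^{4/5}\le CR^kY^{1/2}+C\|\rho w\|_4^{4/5}.
\]
In view of \eqref{f1}, only the last term needs attention. Put
\[
\kappa=\tfrac12R^{-\beta}\le\tfrac14,\qquad \Lambda=MY^{-(1+\kappa)/2}.
\]
Divide \eqref{Yineq} by $Y^{1+\kappa}$ and integrate. Since $Y\ge1$, the term with $Y'$ contributes at most $1/\kappa$, whatever the value of $Y(0)$. Using \eqref{f1}, and H\"older's inequality for the second bound, we get
\begin{equation}\label{kappa}
\int_0^T\Lambda^2dt\le CR^k,\qquad
\int_0^TY^{\frac12+\kappa}dt\le\Big(\int_0^TY^{1/2}dt\Big)^{1-2\kappa}\Big(\int_0^TY\,dt\Big)^{2\kappa}\le CR^k .
\end{equation}
Let $r=2+2/\kappa\le CR^\beta$. By \eqref{GN}, $\|\rho w\|_r\le CR\sqrt r\,M$. Hence H\"older's inequality gives
\[
\|\rho w\|_4^2\le\|\rho w\|_2^{1-\kappa}\|\rho w\|_r^{1+\kappa}\le CR^kY^{\frac{1-\kappa}2}M^{1+\kappa}\le CR^k(Y\Lambda)^{1+\kappa}.
\]
By Young's inequality with the exponents $5/(1+\kappa)$ and $5/(4-\kappa)$,
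\[
\|\rho w\|_4^{4/5}\le CR^k\big(\Lambda^2+Y^{\frac{2(1+\kappa)}{4-\kappa}}\big)\le CR^k\big(\Lambda^2+Y^{\frac12+\kappa}\big).
\]
Now apply \eqref{kappa}.
\end{proof}

\begin{prop}\label{density}
We have $R\le C$.
\end{prop}

\begin{proof}
Apply \eqref{BW} to $F$ with $K=R^k$, where $k$ is the exponent in Lemma \ref{crude}. By \eqref{s1},
\[
\|F\|_\infty\le CX\log R+H(t),\qquad H\ge0,\qquad \int_0^TH\,dt\le C .
\]
Put $h=N^2/E+g$, so that $\int_0^Th\,dt\le CR^s$ by \eqref{g} and \eqref{f1}. By \eqref{ED},
\[
X^2=REh\le C(R^\gamma+RD)h\le C(R^\gamma h+h^2).
\]
Young's inequality therefore gives
\begin{equation}\label{key}
\|F\|_\infty\le(R/2)^\gamma+Ch\log^2R+H .
\end{equation}

If $R=2+2\|\rho_0\|_\infty$, there is nothing to prove. Otherwise $\rho$ takes the value $R$ on some particle path at a time $t_2$. Since $\rho_0<R/2$, there is a last time $t_1<t_2$ at which $\rho=R/2$ on this path. Between these times $P\ge(R/2)^\gamma$ on the path. Integrating \eqref{theta} along it and using \eqref{key}, we obtain
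\[
\frac{1-2^{-\beta}}\beta R^\beta\le\theta(R)-\theta(R/2)\le\int_{t_1}^{t_2}\big(\|F\|_\infty-(R/2)^\gamma\big)dt\le CR^s\log^2R .
\]
Since $s<\beta$, this bounds $R$.
\end{proof}

\section{A Priori Estimates (II): Lower and Higher Order Estimates}\label{sec4}

All powers of $R$ are now constants, and no further energy estimate for $u$ is needed. Put $m_p=1+\|F\|_{W^{1,p}}+\|\omega\|_{W^{1,p}}$.

\begin{lem}\label{low}
The lower bound \eqref{lower} holds, and for $2<p<\infty$,
\begin{gather}
\sup_{0\le t\le T}(E+tY)+\int_0^T(Y+tM^2)\,dt\le C,\label{l1}\\
\sup_{0\le t\le T}t\|u\|_{W^{1,p}}^2+\int_0^T\big(m_p^{1+1/p}+tm_p^2\big)dt\le C_p,\label{l2}\\
\int_0^T\Big(m_2^2+\|F\|_\infty^{3/2}+\|\omega\|_\infty^{3/2}+\|\sqrt\rho\,u_t\|_2^2+t\|u_t\|_2^2+t\|F_t\|_2^2\Big)dt\le C .\label{l3}
\end{gather}
\end{lem}

\begin{proof}
By \eqref{Yineq}, $(tY)'+ctM^2\le CY^{1/2}\,tY+Y$. Gronwall's inequality and \eqref{f1} give \eqref{l1}. The first term in \eqref{l2} is then bounded by \eqref{s3}.

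Choose $\vartheta$ with $\frac{p-2}p<\vartheta<\frac{p-1}{p+1}$. Interpolating $L^p$ between $L^2$ and a finite $L^r$ gives $\|\rho w\|_p\le C_pN^{1-\vartheta}M^\vartheta$. So, by \eqref{s3},
\[
m_p\le C_p\,t^{-\vartheta/2}(Y+tM^2)^{1/2}.
\]
The rest of \eqref{l2} follows from \eqref{l1} and H\"older's inequality, because $t^{-\vartheta(p+1)/(p-1)}$ is integrable.

The Gagliardo--Nirenberg inequality $\|z\|_\infty\le C\|z\|_2^{1/3}\|z\|_{W^{1,4}}^{2/3}$ gives $\|F\|_\infty^{3/2}+\|\omega\|_\infty^{3/2}\le Cm_4$. By \eqref{s1} and \eqref{s2}, $m_2+\|w-u_t\|_2\le CY^{1/2}$. By \eqref{Ft} and \eqref{l1}, $t\|F_t\|_2^2\le C(tM^2+Y)$. These bounds prove \eqref{l3}.

Finally, $\|\Div u\|_\infty\le C(1+\|F\|_\infty)$, so Lemma \ref{transport}(i) gives \eqref{lower}.
\end{proof}

\begin{lem}\label{high}
With a constant $\tilde C$ that depends also on $q$ and $\|\rho_0\|_{W^{1,q}}$,
\[
\sup_{0\le t\le T}\big(\|\rho\|_{W^{1,q}}+\|\rho_t\|_2+t\|u\|_{H^2}^2\big)+\int_0^T\big(\|u\|_{W^{2,q}}^{1+1/q}+t\|u\|_{W^{2,q}}^2+t\|u_t\|_{H^1}^2\big)dt\le\tilde C .
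\]
\end{lem}

\begin{proof}
We argue as in \cite{HL}. Let $y=e+\|\nabla\rho\|_q$. From $\Div u=(F+P)/\nu$ we get
\begin{equation}\label{graddiv}
|\nabla\Div u|\le C|\nabla F|+C(1+|F|)|\nabla\rho| .
\end{equation}
So \eqref{divcurl} gives $\|u\|_{W^{2,q}}\le\tilde Cm_qy$, and Lemma \ref{BKM} gives $\|\nabla u\|_\infty\le\tilde Cm_q\log(e+m_qy)$. By Lemma \ref{transport}(i),
\[
(\log y)'\le\tilde Cm_q\log(e+m_q)\log y .
\]
The coefficient is integrable by \eqref{l2}. Hence $y\le\tilde C$ and $\|u\|_{W^{2,q}}\le\tilde Cm_q$.

By \eqref{graddiv} and the embedding $H^1\subset L^{2q/(q-2)}$, we also have $\|u\|_{H^2}\le\tilde Cm_2\le\tilde CY^{1/2}$ and $\|\rho_t\|_2\le\tilde C\|u\|_{H^1}$. Finally, $u_t=w-\Gamma-u\cdot\nabla u$ gives $\|u_t\|_{H^1}\le M+\tilde C\|u\|_{H^1}\|u\|_{W^{2,q}}$. Lemma \ref{low} completes the proof.
\end{proof}

\section{Proofs of Theorems \ref{thm1} and \ref{thm2}}\label{sec5}

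\begin{prop}\label{global}
The solution in Lemma \ref{local} extends to a regular solution on every interval $[0,T]$.
\end{prop}

\begin{proof}
Suppose that it is regular on $[0,T_1]$, where $T_0\le T_1\le T$. Then $u$ is weakly continuous with values in $V_2$, and the mass is conserved. Lemmas \ref{low} and \ref{high} bound $\|\rho(T_1)\|_{W^{1,q}}$, $\|1/\rho(T_1)\|_\infty$ and $\|u(T_1)\|_{H^2}$ independently of $T_1$. So Lemma \ref{local} continues the solution by a step of fixed length.
\end{proof}

We use one approximation for both theorems. Choose $u_0^j\in V_2$ with $u_0^j\to u_0$ in $H^1$. For Theorem \ref{thm1}, let $\rho_0^j=\rho_0+1/j$. For Theorem \ref{thm2}, extend $\rho_0$ outside $\Om$ by the constant $\inf\rho_0$, mollify at scale $1/j$, and add $1/j$. In both cases, let $b^j=b+|\Om|^{-1}\int(\rho_0^j-\rho_0)$.

Proposition \ref{global} gives global regular solutions $(\rho^j,u^j,\Phi^j)$. They obey Proposition \ref{density} and Lemma \ref{low} uniformly in $j$. In particular, $u^j$ and $F^j$ are bounded in $L^\infty(0,T;L^2)$ and in $H^1(\Om\times(\tau,T))$ for each $\tau>0$. Also $\rho^j_t$ is bounded in $L^\infty(0,T;(H^1)')$. Along a subsequence, for all $T$,
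\begin{equation}\label{conv}
\begin{gathered}
u^j\to u,\quad F^j\to F,\quad \nabla u^j\rightharpoonup\nabla u\quad\text{in }L^2(\Om\times(0,T)),\\
\rho^j(t)\rightharpoonup\rho(t)\quad\text{in }L^2\text{ for every }t .
\end{gathered}
\end{equation}
The limit solves the continuity equation in the sense of Lemma \ref{transport}(ii). It remains to show that
\begin{equation}\label{strong}
\rho^j\to\rho\quad\text{in }L^2(\Om\times(0,T)).
\end{equation}
Indeed, \eqref{strong} implies $\nabla\Phi^j\to\nabla\Phi$ in $L^2(0,T;H^1)$ and $F=\nu(\rho)\Div u-P(\rho)$. Since the densities are bounded, every term in the weak formulation of \eqref{nsp}--\eqref{ic} then converges. The conditions $u\in L^2(0,T;V)$ and $\omega+a\cdot u\in L^2(0,T;H^1_0)$ are preserved under weak limits. So are the uniform bounds and \eqref{lower}.

\subsection{Proof of Theorem \ref{thm1}}

Here Lemma \ref{high} also holds uniformly, so $\rho^j\to\rho$ uniformly by the Arzel\`a--Ascoli theorem. The limit inherits the bounds of Lemmas \ref{low} and \ref{high}, and is a strong solution. Lemma \ref{transport}(i) gives $\rho\in C([0,T];W^{1,q})$. Applying \eqref{divcurl} to $\nabla\Phi$ and $\nabla\Phi_t$ gives their regularity. Since $(\rho u)_t\in L^2(0,T;L^1)$ and $\rho u\in L^\infty(0,T;L^4)$, we have $\rho u\in C([0,T];L^2)$. This proves \eqref{class1}.

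For uniqueness (compare \cite{Ge}), take two solutions in the class \eqref{class1} with the same data. Put $r=\rho_1-\rho_2$ and $v=u_1-u_2$. The constants may now depend on both solutions. From $r_t+\Div(ru_1)=-\Div(\rho_2v)$ we get $\frac d{dt}\|r\|_2\le C\|\nabla u_1\|_\infty\|r\|_2+C\|v\|_{H^1}$. Hence
\begin{equation}\label{r}
\|r(t)\|_2^2\le Ct\int_0^t\|v\|_{H^1}^2\,dt'.
\end{equation}
Let $\dot u_2=\pl_tu_2+u_2\cdot\nabla u_2$. The inertial terms of the two solutions differ by
\[
\rho_1(v_t+u_1\cdot\nabla v+v\cdot\nabla u_2)+r\dot u_2 .
\]
Moreover, $|F_1-F_2-\nu(\rho_1)\Div v|\le C(1+|\nabla u_2|)|r|$ and $\|\rho_1\nabla\Phi_1-\rho_2\nabla\Phi_2\|_2\le C\|r\|_2$. Testing the difference of the momentum equations with $v$ gives
\[
\frac d{dt}\int\rho_1|v|^2+c\|v\|_{H^1}^2\le C\|\nabla u_2\|_\infty\int\rho_1|v|^2+C\chi^2\|r\|_2^2,
\qquad \chi=1+\|\nabla u_2\|_\infty+\|\dot u_2\|_4 .
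\]
By \eqref{r}, the function $J=\int\rho_1|v|^2+c\int_0^t\|v\|_{H^1}^2dt'$ satisfies $J'\le C(\|\nabla u_2\|_\infty+t\chi^2)J$. The coefficient is integrable by \eqref{class1}. Also $J(0+)=0$, because $\rho_1v=\rho_1u_1-\rho_2u_2-ru_2\to0$ in $L^2$ as $t\to0$. Thus $v=0$, and then $r=0$ and $\Phi_1=\Phi_2$. \qed

\subsection{Proof of Theorem \ref{thm2}}

We prove \eqref{strong} by a short form of Lions' argument \cite{Li}. Put $r^j=\rho^j-\rho$ and $\delta(t)=\limsup_j\|r^j(t)\|_2^2$. Subtract the identities \eqref{renorm} for $\rho^j$ and for $\rho$. By the weak convergences in \eqref{conv},
\[
\delta(t)=\limsup_j\Big(-\int_0^t\!\!\int\big((r^j)^2+2\rho r^j\big)\Div u^j\,dt'\Big).
\]
Let $\Theta=(F+P(\rho))/\nu(\rho)$, where $F$ is the limit in \eqref{conv}. Since $\Div u^j=(F^j+P(\rho^j))/\nu(\rho^j)$,
\[
|\Theta|\le C(1+|F|),\qquad |\Div u^j-\Theta|\le C|F^j-F|+C(1+|F|)|r^j| .
\]
The integrals of $\rho\Theta r^j$ and of $|F^j-F|$ tend to zero. Fatou's lemma therefore gives
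\[
\delta(t)\le C\int_0^t(1+\|F\|_\infty)\,\delta\,dt'.
\]
By \eqref{l3}, $F\in L^1(0,T;L^\infty)$. So $\delta=0$, which proves \eqref{strong}.

The limit is thus a weak solution satisfying \eqref{lower}. Lemma \ref{transport}(ii) gives $\rho\in C([0,T];L^p)$, and \eqref{divcurl} then gives the regularity of $\nabla\Phi$. The rest of \eqref{class2} comes from Proposition \ref{density} and Lemma \ref{low}. \qed

\end{document}
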